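\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\N}{\mathcal{N}}
\newcommand{\lt}{(\!(t)\!)}
\newcommand{\pt}{[\![t]\!]}
\newcommand{\p}{\mathfrak{p}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Closures of Newton strata]{An elementary approach to closures of Newton strata in Iwahori double cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Trentin and Viehmann showed that if an Iwahori double coset contains a Newton stratum which is not equidimensional, then it contains one whose closure is not a union of strata. We give a short proof of their theorem, for all connected reductive groups, which quotes no purity theorem. Strong purity is not needed. The weak form that remains follows from the Dieudonn\'e--Manin classification by counting Frobenius-invariant vectors.
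\end{abstract}

\maketitle

\section{Introduction}

Let $F=\mathbb F_q\lt$ and $\breve F=\overline{\mathbb F}_q\lt$, with Frobenius $\sigma$. Fix a connected reductive group $G$ over $F$, a $\sigma$-stable Iwahori subgroup $I$ and an element $x$ of the extended affine Weyl group $\widetilde W$. The set $B(G)$ of $\sigma$-conjugacy classes in $G(\breve F)$ is partially ordered, and it divides $IxI$ into the Newton strata $\N_{[b],x}=[b]\cap IxI$. These satisfy
\begin{equation}\label{eq:intro}
\overline{\N_{[b],x}}\subseteq\bigcup_{[b']\le[b]}\N_{[b'],x}.
\end{equation}

For non-empty strata, equality holds in \eqref{eq:intro} if $x$ is cordial \cite{MV}, and also in the analogous situation for a hyperspecial subgroup of a split group \cite{Vi}. Trentin and Viehmann \cite[Thm.~3.1]{TV} found an obstruction in general. Suppose that some $\N_{[b],x}$ is not equidimensional. Then \eqref{eq:intro} is strict somewhere along every maximal chain of non-empty strata from $[b]$ to the generic class, and there is a stratum whose closure is not a union of strata. We reprove both assertions in Theorem \ref{thm:main}.

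In \cite{TV} the two assertions are proved separately, the first from topological strong purity \cite{Ha} and the second from the purity theorem. Most of the work lies in these two inputs. Purity was first proved for $F$-crystals by de Jong and Oort \cite{JO}, using Galois representations and de Jong's extension theorem for homomorphisms. Vasiu \cite{Va} gave another proof based on his boundedness principle, and Zink \cite{Z} treated $p$-divisible groups by means of displays. The function field version is \cite[Thm.~7.4]{HV}. Strong purity is a refinement for a single break point of the Newton polygon, developed in \cite{Y}, \cite{Vi}, \cite{Ha} and \cite{LV}.

Here both assertions come from one comparison of two neighbouring strata, Lemma \ref{lem:step}. It only requires that the slopes of a family cannot jump unless they already jump in codimension one. This statement is known, but in Section \ref{sec:jumps} we prove it in about a page. After normalizing the smallest generic slope to be $0$, we take a non-zero Frobenius-invariant vector at the geometric generic point. A dimension count shows that it has no pole along a divisor where the slopes do not jump. If it has no poles at all, then by Krull's intersection theorem it vanishes nowhere, so the slope $0$ persists. Section \ref{sec:example} shows such a pole for $\GL_2$.

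Several ideas are borrowed. The plan of Section \ref{sec:jumps}, namely to isolate the smallest slope, study it at primes of height one and then use normality, is that of Vasiu's proof, compare \cite[Sec.~2--3]{LV} and \cite[Sec.~4]{Vi}. The use of exterior powers and of bounds for the iterates of Frobenius goes back to Katz \cite{Ka}, and lifting by iterating Frobenius is a form of Dwork's trick. The simplification is to work with exact invariants and to count them. This removes the auxiliary isogenies, the Hodge--Newton filtration and the gluing of truncated homomorphisms used in \cite{LV}, where the stronger conclusion that strata are relatively affine is obtained. Finally, Lemma \ref{lem:step} and the choice of extremal classes in Section \ref{sec:main} are adapted from the proof of the second assertion in \cite{TV}.

\section{Notation and background}\label{sec:notation}

This section lists the results that we quote. Apart from the Dieudonn\'e--Manin classification, they are those needed to formulate Theorem \ref{thm:main}.

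\subsection{Isocrystals}
Put $k=\overline{\mathbb F}_q$. For a $k$-algebra $A$, let $\sigma$ act on $A\lt=A\pt[1/t]$ by $\sum a_it^i\mapsto\sum a_i^qt^i$. To $g\in\GL_n(A\lt)$ we attach the operator $\Phi=g\sigma$ on $A\lt^n$. Its iterates are
\[
\Phi^j=g_j\sigma^j,\qquad g_j=g\,\sigma(g)\cdots\sigma^{j-1}(g).
\]

Let $A$ be an algebraically closed field. The Dieudonn\'e--Manin classification \cite[Thm.~2.4.5]{L} says that $A\lt^n$ is a direct sum of subspaces with a basis $e,\Phi e,\dots,\Phi^{r-1}e$ such that $\Phi^re=t^se$, where $r\ge1$ and $s$ are coprime integers. Such a summand contributes the slope $s/r$ with multiplicity $r$. The resulting slopes $\lambda_1\le\dots\le\lambda_n$ depend only on $\Phi$, and do not change if $A$ is enlarged. We use three standard consequences.
\begin{enumerate}
\item[(a)] The smallest slope of $\bigwedge^i\Phi$ is $\lambda_1+\dots+\lambda_i$. The slopes of $t^{-s}\Phi^r$, taken with respect to $\sigma^r$, are the $r\lambda_i-s$.
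\item[(b)] The vectors fixed by $\Phi$ form an $F$-vector space whose dimension is the multiplicity of the slope $0$.
\item[(c)] We have $\lambda_1\ge0$ if and only if there is an $N\geq 0$ such that all $g_j$ have entries in $t^{-N}A\pt$.
\end{enumerate}
Each can be read off in a basis as above. For (c), note that a change of basis replaces $g_j$ by $h^{-1}g_j\sigma^j(h)$, and that $\sigma$ preserves pole orders in $t$.

For general $A$, the slopes at a prime $\p$ are those over an algebraic closure of the residue field $k(\p)$.

\subsection{Newton points}
Fix a maximal torus $T$ of $G$ and a system of positive absolute roots. A class $[b]\in B(G)$ is determined by its Kottwitz point and its dominant Newton point $\nu(b)\in X_*(T)_{\mathbb Q}$, see \cite{Ko1}, \cite{Ko2}, \cite{RR}. The relation $[b']\le[b'']$ means that the Kottwitz points agree and that $\nu(b'')-\nu(b')$ is a non-negative rational combination of positive coroots.

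We also fix a closed embedding $\tau\colon G\hookrightarrow\GL_n$ of groups over $F$, with weights $\chi_1,\dots,\chi_n\in X^*(T)$. By the definition of the Newton point, the slopes of $\tau(b)\sigma$ are the numbers $\langle\chi_i,\nu(b)\rangle$.

\begin{lem}\label{lem:slopes}
If $[b']<[b'']$, then $\tau(b')\sigma$ and $\tau(b'')\sigma$ have different sequences of slopes.
\end{lem}
\begin{proof}
The form $(\mu,\mu')=\sum_i\langle\chi_i,\mu\rangle\langle\chi_i,\mu'\rangle$ on $X_*(T)_{\mathbb Q}$ is positive definite and invariant under the Weyl group. Hence $\nu=\nu(b')$ satisfies $2(\nu,\alpha^\vee)=\langle\alpha,\nu\rangle(\alpha^\vee,\alpha^\vee)\ge0$ for all positive roots $\alpha$. For $\delta=\nu(b'')-\nu\neq0$ we get $(\nu,\delta)\ge0$, and so $(\nu+\delta,\nu+\delta)>(\nu,\nu)$. Thus the sums of the squares of the slopes differ.
\end{proof}

\subsection{Newton strata}
The set $B(G)_x$ of classes meeting $IxI$ is finite, and for large $l$ all $\N_{[b],x}$ are stable under right multiplication by the congruence subgroup $I_l\subset I$ of level $l$, see \cite[Prop.~3.5]{MV}. Put
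\[
S=IxI/I_l,\qquad S_{[b]}=\N_{[b],x}/I_l.
\]
Closures, irreducible components and codimensions of Newton strata are by definition computed in $S$. We call a stratum equidimensional if all its irreducible components have the same codimension.

We have $IxI\cong\mathbb A^{\ell(x)}\times I$, compatibly with right multiplication by $I$. So $S$ is an irreducible affine $k$-variety. As the Iwahori group scheme is smooth, $IxI\to S$ has a section, which is an element $\gamma\in G(\mathcal O(S)\lt)$. By the specialization theorem (\cite[Thm.~3.6]{RR}, compare \cite[Thm.~7.3]{HV}), the points of $S$ at which the geometric fibre of $\gamma$ has class $\le[b]$ form a closed subset. Thus $S_{[b]}$ is the locally closed set of all points, closed or not, at which $\gamma$ has class $[b]$, and
\begin{equation}\label{eq:spec}
S_{[b']}\cap\overline{S_{[b'']}}\neq\emptyset\quad\Longrightarrow\quad[b']\le[b''].
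\end{equation}
The class $[b_x]$ at the generic point of $S$ is therefore the largest element of $B(G)_x$. Its stratum is open and dense, and in particular equidimensional.

\section{Invariant vectors and jumps of slopes}\label{sec:jumps}

In this section we prove the weak form of purity that we need, using only (a)--(c) and basic commutative algebra.

\begin{prop}\label{prop:jump}
Let $R$ be a normal Noetherian domain containing $k$, and let $g\in\GL_n(R\lt)$. If the slopes of $\Phi=g\sigma$ are the same at all primes of height at most one, then they are the same at all primes.
\end{prop}
\begin{proof}
The exterior powers of $g$ satisfy the same hypothesis, so by (a) it suffices to show that the smallest slope is constant. Let $s/r$ be its generic value. Replacing $\Phi$ by $t^{-s}\Phi^r$ and $q$ by $q^r$, we may assume that this value is $0$. By (c) at the generic point, there is an $N\ge 0$ such that
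\begin{equation}\label{eq:bound}
\text{all $g_j$ have entries in $t^{-N}R\pt$.}
\end{equation}
By (c) again, the slopes at every prime are non-negative. It remains to show that the slope $0$ occurs at every prime.

For an $R$-algebra $A$ consider the $F$-vector space
\[
M(A)=\{v\in A\lt^n\mid\Phi v=v\}.
\]
Let $K$ be the fraction field of $R$, and let $\overline R$ be the integral closure of $R$ in an algebraic closure $\overline K$. By (b) there is a non-zero $v\in M(\overline K)$. After multiplying by a power of $t$, we have $v=\sum_{i\ge0}v_it^i$ with $v_i\in\overline K^n$ and $v_0\ne0$.

\smallskip
\emph{Step 1: All $v_i$ lie in $\overline R^n$.}
Let $\p$ be a prime of height one and $E$ an algebraic closure of $k(\p)$. The completion of $R_\p$ is isomorphic to $k(\p)[\![u]\!]$, so it embeds into $V=E[\![u]\!]$. Let $L$ be an algebraic closure of $E(\!(u)\!)$.

The reduction map $M(V)\to M(E)$ is surjective. Indeed, let $w\in V\lt^n$ be any lift of an element of $M(E)$. Then $\Phi w-w$ has coefficients in $uV$, so
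\[
\Phi^{j+1}w-\Phi^jw=g_j\sigma^j(\Phi w-w)
\]
has coefficients in $u^{q^j}V$. Hence the $\Phi^jw$ converge $u$-adically, coefficient by coefficient. Their pole orders in $t$ are bounded by \eqref{eq:bound}. Therefore the limit lies in $V\lt^n$ and is fixed by $\Phi$. It has the same reduction as $w$.

By (b) and the hypothesis at $\p$, the spaces $M(E)$ and $M(L)$ have the same finite dimension. Since $M(V)$ surjects onto the first and is contained in the second,
\[
M(V)=M(L).
\]

Now let $f$ be the minimal polynomial over $K$ of a coordinate of some $v_i$. Every $K$-embedding $\overline K\to L$ sends $v$ into $M(L)=M(V)$. So all roots of $f$ in $L$ lie in $V$, and $f$ has coefficients in $V\cap K=R_\p$. This holds for every $\p$ of height one. As $R$ is normal, $f$ has coefficients in $R$.

\smallskip
\emph{Step 2: The vector $v$ is non-zero modulo every prime of $\overline R$.}
Let $B\subseteq\overline R$ be the $R$-algebra generated by the coordinates of $v_0,\dots,v_N$, and let $\mathfrak a$ be the ideal of $B$ generated by these coordinates. Compare the coefficients of $t^0$ in $v=g_j\sigma^j(v)$. By \eqref{eq:bound}, the coordinates of $v_0$ lie in $\mathfrak a^{q^j}$ for every $j$. But $v_0\neq0$ and $B$ is a Noetherian domain, so Krull's intersection theorem gives $\mathfrak a=B$. This proves the claim.

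\smallskip
Any prime $\p$ of $R$ lies under a prime of $\overline R$. Reducing $v$ modulo the latter gives a non-zero invariant vector over an algebraic closure of $k(\p)$. By (b), the slope $0$ occurs at $\p$.
\end{proof}

\section{Equidimensionality and closures of strata}\label{sec:main}

We can now prove the theorem of Trentin and Viehmann.

\begin{thm}\label{thm:main}
Let $x\in\widetilde W$, and let $[b]\in B(G)_x$ be such that $\N_{[b],x}$ is not equidimensional.
\begin{enumerate}
\item Every maximal chain $[b]=[b_0]<[b_1]<\dots<[b_m]=[b_x]$ in $B(G)_x$ contains a class $[b_i]$ with $0<i<m$ and
\[
\overline{\N_{[b_i],x}}\neq\bigcup_{[b']\le[b_i]}\N_{[b'],x}.
\]
\item For some classes $[b'']>[b']\ge[b]$ we have
\[
\emptyset\neq\overline{\N_{[b''],x}}\cap\N_{[b'],x}\subsetneq\N_{[b'],x}.
\]
\end{enumerate}
\end{thm}

\begin{rem}
By \cite[Cor.~3.11]{MV}, the hypothesis says that the affine Deligne--Lusztig variety $X_x(b)$ is not equidimensional. As observed in \cite{TV}, it is thus satisfied in an example of G\"ortz and He \cite[Sec.~5]{GH}.
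\end{rem}

Both parts follow from the next lemma.

\begin{lem}\label{lem:step}
Let $[b']<[b'']$ in $B(G)_x$. Assume that $S_{[b']}\subseteq\overline{S_{[b'']}}$, and that $S_{[b']}\cap\overline{S_{[c]}}=\emptyset$ whenever $[b']<[c]<[b'']$. If $S_{[b'']}$ is equidimensional of codimension $d$, then $S_{[b']}$ is equidimensional of codimension $d+1$.
\end{lem}
\begin{proof}
Let $z$ be the generic point of an irreducible component of $S_{[b']}$. Choose an irreducible component $Y$ of $\overline{S_{[b'']}}$ containing $z$, with its reduced structure, and put $A=\mathcal O_{Y,z}$. As $Y$ has codimension $d$, we have to show that $\dim A=1$. The generic point of $Y$ lies in $S_{[b'']}$, so $\dim A\ge1$.

Let $y\ne z$ be a point of $\Spec A$, say $y\in S_{[c]}$. Then $z\in\overline{S_{[c]}}$, and \eqref{eq:spec} gives $[b']\le[c]\le[b'']$. Moreover $[c]\neq[b']$, because $z$ has no proper generization in $S_{[b']}$. The assumption now forces $[c]=[b'']$.

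Suppose that $\dim A\ge2$, and let $R$ be the normalization of $A$. The normalization of the variety $Y$ is finite over $Y$, so it preserves dimensions of closed subvarieties. Hence $R$ is Noetherian and its primes above $z$ have height $\dim A$. All primes of height at most one therefore map to $S_{[b'']}$. By Proposition \ref{prop:jump} for $g=\tau(\gamma)$, the slopes of $\tau(b')\sigma$ and $\tau(b'')\sigma$ agree. This contradicts Lemma \ref{lem:slopes}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Let $i$ be the least index for which $S_{[b_i]}$ is equidimensional. It exists because $[b_m]=[b_x]$, and it is positive by hypothesis. No class of $B(G)_x$ lies strictly between $[b_{i-1}]$ and $[b_i]$, and $S_{[b_{i-1}]}$ is not equidimensional. So Lemma \ref{lem:step} shows that $S_{[b_{i-1}]}\not\subseteq\overline{S_{[b_i]}}$. This gives the required inequality. It also gives $i<m$, since $S_{[b_x]}$ is dense.

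(2) Choose $[b']\ge[b]$ maximal in $B(G)_x$ such that $S_{[b']}$ is not equidimensional. Then choose $[b'']>[b']$ minimal such that $\overline{S_{[b'']}}$ meets $S_{[b']}$. This is possible because $[b_x]$ is such a class. By the first choice, $S_{[b'']}$ is equidimensional. By the second choice and Lemma \ref{lem:step}, we have $S_{[b']}\not\subseteq\overline{S_{[b'']}}$.
\end{proof}

\section{An example}\label{sec:example}

We illustrate how the vector $v$ of Section \ref{sec:jumps} detects a jump. Let $G=\GL_2$, let $I$ be upper triangular modulo $t$, and consider over $R=k[u]$ the family
\[
g=\begin{pmatrix}1&u\\0&1\end{pmatrix}x=\begin{pmatrix}u&t\\1&0\end{pmatrix}\in IxI,\qquad x=\begin{pmatrix}0&t\\1&0\end{pmatrix}.
\]
The slopes are $(0,1)$ for $u\neq0$ and $(\frac12,\frac12)$ for $u=0$. Let $v=v_0+v_1t+\dotsb$ be an invariant vector over $\overline K$ with $v_0=(\alpha,\beta)\neq0$. Then $\alpha=u\alpha^q$ and $\beta=\alpha^q$, so $\alpha^{q-1}=1/u$. Thus $v$ has a pole along the divisor $u=0$ on which the slopes jump. By Step 1, applied to $k[u,u^{-1}]$, it has no others.

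\end{document}
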